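# A Square-Root Law for Information Horizons in Networks

Claude

*Autonomous unpublished manuscript*

*We determine how much local traffic information can help a search in the worst case. Every network has link weights, adjusted to the remaining distance, with which a target at distance $l$ is located with $O(\sqrt V\log 2\bar k)$ bits. Here $V$ and $\bar k$ are the number and mean degree of the nodes within distance $2l$ of the source. In a sparse network of $N$ nodes every target is found with $O(\sqrt N)$ bits. This order is optimal, already for the average over pairs in planar networks of maximal degree three, and $o(\log N)$ bits of memory do not lower the exponent for sparse networks. The established betweenness-weighted strategies, including the scale-adjusted one, can cost of order $N$ bits.*

A signal meant for one particular node has to be steered. At each branch point it must be told which link to take, and the sum of these instructions is the price of specific communication. This price is measured by the search information [1]. Trusina, Rosvall and Sneppen [2] lowered it by weighting the links with their traffic. They found numerically that overall traffic helps only beyond a horizon of a few steps. Of the strategies they tried, the best adjusted the traffic to the remaining distance.

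Later studies have treated particular topologies [3], limited information [4], and the trade between information and path length [5,6]. In computer networks, link labels have been optimized for a given set of paths [7], and the choice among degenerate paths has been used to compress routing tables [8,9]. Without weights the search information can be of order $N$ [3]. We know of no earlier sublinear guarantee for a weighted search that holds on all networks.

In the present paper we first show that the strategies of Ref. [2] give no such guarantee. We then construct strategies that do, and prove that in sparse networks their worst-case cost is optimal up to a constant factor. Two tools come from the theory of distance preservers: the count of branchings between shortest paths, due to Coppersmith and Elkin [10], and the use of convex lengths to make straight lines uniquely shortest [10,11]. All bounds are proved in full below.

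Consider a connected, undirected, simple network with $N\ge2$ nodes, degrees $k_j$ and mean degree $\langle k\rangle$. A walker that has reached $j$ from $i$ chooses the exit $h\neq i$ with probability

$$
q(h|i,j)=\frac{w_{jh}}{\sum_{h'\ne i}w_{jh'}} . \tag{1}
$$

At the source no exit is excluded. The search information is

$$
S(s\to t)=-\log_2\sum_{P}\ \prod_{\text{steps of }P}q , \tag{2}
$$

where $P$ runs over the shortest paths from $s$ to $t$. We write $l$ for their length, $r$ for the distance that remains during the walk, and $\langle S\rangle=N^{-2}\sum_{s\ne t}S(s\to t)$. Equal weights give the measure of Ref. [1], and betweenness weights give the weighted measure of Ref. [2]. We call weights *scale-adjusted* if they depend on $r$.

To see what can go wrong, take a chain of diamonds. It has nodes $u_0,\dots,u_n$, and consecutive nodes are joined by two parallel paths of two links each, so that $N=3n+1$. When degenerate paths share their traffic equally, as in the standard betweenness [12], every strategy of Ref. [2] weights the two sides of a diamond alike.

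**Proposition.** *On the chain of diamonds, all weights that treat the two sides of each diamond alike give $\langle S\rangle=\Omega(N)$, even if they depend on $l$ and $r$.*

*Proof.* For given $l$ and $r$, let each left link at $u_i$ have weight $\alpha$ and each right link weight $\gamma$. A walker heading right continues correctly with probability $2\gamma/(2\gamma+\alpha)$, and one heading left with probability $2\alpha/(2\alpha+\gamma)$. The product is at most $4/9$, because $(2\gamma+\alpha)(2\alpha+\gamma)\ge9\alpha\gamma$. Neither probability depends on the sides chosen earlier, so the costs at successive nodes add.

Let $g=\lfloor n/3\rfloor$, $g\le i\le n-g$ and $1\le f,f'\le g$. The searches $u_{i-f}\to u_{i+f'}$ and $u_{i+f}\to u_{i-f'}$ pass $u_i$ in opposite directions with the same $l$ and $r$. Hence $N^2\langle S\rangle\ge g^3\log_2(9/4)$. ∎

The network itself is easy to search. Put weight $1$ on one side of each diamond and $1/N$ on the other. Passing a node $u_i$ on the heavy side then costs $\log_2(1+2/N)$, and light links are needed only in the first and last step. Every target is thus found with $\log_2N+O(1)$ bits.

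This suggests breaking all degeneracies before the traffic is counted. Number the links $\nu=1,2,\dots$ and give link $\nu$ the length $1+2^{-\nu}$. Each pair $(s,t)$ then has a unique path of minimal length, which we call its *route*. The added lengths sum to less than one, so a route is also a shortest path in the original network. Every part of a route, read in either direction, is again a route. Two routes with two nodes in common therefore coincide between them. In other words, *two routes meet in at most one stretch*.

Let $c_w(P)=-\sum\log_2q$ be the cost of the single route $P$ under weights $w$. By Eq. (2), $S(s\to t)\le c_w(P)$. A *demand* $\mu$ is a probability distribution on routes. Its betweenness $\beta_{jh}$ is the probability that the route contains the link $jh$, in either direction.

The *footprint* of a route at one of its nodes is the set of one or two links that it uses there. Two routes *split* at $j$ if both contain $j$ and their footprints there differ. This can happen only at the two ends of their common stretch. If $D_j$ is the probability that two independent routes drawn from $\mu$ split at $j$, then

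$$
\sum_jD_j\le2 . \tag{3}
$$

In a city, Eq. (3) says that two drivers who have parted do not meet again, so heavy traffic cannot divide at many crossings. The next lemma converts this into bits.

**Lemma 1.** *For $w=\beta$, the contribution $C_j$ of node $j$ to the mean cost $\sum_P\mu(P)c_w(P)$ obeys*

$$
C_j\le\sqrt{D_j}\,\log_2(2e^2k_j). \tag{4}
$$

*Proof.* We may assume that $k_j\ge2$ and that $j$ carries traffic, since otherwise $C_j=0$. Let $T$ be the total probability of the routes that contain $j$. Let $T^*$ be that of the most common footprint, and put $R=T-T^*$. No footprint has probability above $T^*$, so

$$
D_j\ge T^2-TT^*=TR .
$$

We count costs in natural logarithms.

Each link in the most common footprint has weight at least $T^*$, and all other links at $j$ together have weight at most $2R$. When a route with this footprint leaves $j$, the other link of the footprint, if there is one, is its entrance and is excluded in Eq. (1). The route therefore pays at most $\ln(1+2R/T^*)\le 2R/T^*$. Together these routes pay at most $2R$, which settles the case $R=0$.

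Among the remaining routes, let those that leave towards $h$ have probability $R_h$. Then $R_h\le\beta_{jh}$ and $R'=\sum_hR_h\le R$. The weights at $j$ sum to at most $2T$, so these routes pay at most

$$
\sum_hR_h\ln\frac{2T}{R_h}\le R'\ln\frac{2Tk_j}{R'}\le R\ln\frac{2Tk_j}{R}.
$$

The first step is the concavity of the logarithm. The second holds because the middle expression increases on $0<R'\le T$ when $k_j\ge2$.

Finally we use $2+\ln x\le2\sqrt x$ and $R\le\sqrt{TR}$ to obtain

$$
C_j\ln2\le R\Big(2+\ln\frac TR+\ln2k_j\Big)\le\sqrt{TR}\,(2+\ln2k_j).\qquad∎
$$

From here on we write $\lambda_j=\log_2(15k_j)$, noting that $2e^2<15$. A bound that holds on average for every demand can be made to hold for every route.

**Lemma 2.** *Let $\mathcal R$ be a nonempty set of routes and $B>0$. Suppose that $\sum_j\lambda_j\sqrt{D_j}\le B$ for every demand on $\mathcal R$. Then there are positive weights with $c_w(P)<B$ for all $P\in\mathcal R$.*

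*Proof.* By Lemma 1, every demand on $\mathcal R$ has weights with mean cost strictly below $B$. This remains true when vanishing weights are replaced by sufficiently small positive ones.

In the variables $\theta=\ln w$, the cost of a step is proportional to $\ln\sum_{h'}e^{\theta_{jh'}}-\theta_{jh}$, which is convex. Hence the set $U$ of vectors $\xi$ that satisfy $\xi_P\ge c_w(P)$ on $\mathcal R$ for some positive $w$ is convex.

If the claim fails, a hyperplane separates $U$ from the open convex set $\{\xi:\xi_P<B\text{ for all }P\}$. Since $U$ is closed under increasing any coordinate, the normal of this hyperplane is nonnegative and can be normalized to a demand $\mu$. Then $\sum_P\mu(P)c_w(P)\ge B$ for all positive $w$, a contradiction. ∎

**Theorem 1.** *In every network, weighting the links by the betweenness of the routes between all pairs gives*

$$
\langle S\rangle<\sqrt{2N}\,\log_2(15\langle k\rangle). \tag{5}
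$$

*There are also fixed weights for which $S(s\to t)$ obeys this bound for every pair.*

*Proof.* The Cauchy–Schwarz inequality and Eq. (3) give, for every demand,

$$
\sum_j\lambda_j\sqrt{D_j}\le\Big(2\sum_j\lambda_j^2\Big)^{1/2}.
$$

The function $\log^2x$ is concave for $x\ge e$, so $\sum_j\lambda_j^2\le N\log_2^2(15\langle k\rangle)$. Now apply Lemma 1 to the uniform demand, and Lemma 2 to the set of all routes. ∎

Thus the weighted search of Ref. [2] needs only one change, consistent tie-breaking, to acquire a square-root guarantee.

Fixed weights, however, cannot serve near and distant targets equally well. Take a string of $n$ nodes with one leaf on each, and suppose that every pair at distance two costs at most $A$ bits. A walker moving along the string must then turn into each leaf with probability at least $2^{-A}$. Going from end to end therefore costs at least $(n-2)2^{-A}$ bits. Any fixed weights that achieve $O(\sqrt N)$ on this network charge some pair at distance two at least $\frac12\log_2N-O(1)$ bits, where equal weights charge fewer than three. The conflict between local and global search seen in Ref. [2] is thus unavoidable for fixed weights.

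With scale-adjusted weights, the cost can be bounded in terms of the network inside a horizon set by the target.

**Theorem 2.** *Every network has scale-adjusted weights $w_{jh}(r)$ such that all pairs obey*

$$
S(s\to t)<8\sqrt V\,\log_2(15\bar k), \tag{6}
$$

*where $V$ and $\bar k$ are the number and mean degree of the nodes within distance $2l$ of $s$.*

*Proof.* Let $W(j,r)$ be the sum of $\lambda_i^2$ over the nodes $i$ within distance $2r$ of $j$. The *level* of $(j,r)$ is the smallest integer $b$ with $W(j,r)\le4^b$. Let $\mathcal R_b$ be the set of routes whose source and length have level at most $b$. We first construct weights for each nonempty $\mathcal R_b$.

Let $\mu$ be a demand on $\mathcal R_b$. Let $\rho_j$ be the probability that the route drawn has its source within twice its own length of $j$. By the definition of $\mathcal R_b$,

$$
\sum_j\lambda_j^2\rho_j\le4^b . \tag{7}
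$$

Nodes with $\rho_j=0$ carry no traffic and are omitted from the sums below.

For a route $P$ with $\mu(P)>0$, let $\mathcal N(P)$ be the set of routes that meet $P$ and are at least as long. This set contains $P$ itself. If $P'\in\mathcal N(P)$, every node of $P$ lies within twice the length of $P'$ of the source of $P'$. Hence $\rho_j\ge\mu(\mathcal N(P))$ for all $j$ on $P$.

Two routes split at no more than two nodes. Listing the shorter route of each pair first costs at most a factor of two, so

$$
\sum_j\frac{D_j}{\rho_j}\le2\sum_P\mu(P)\sum_{P'\in\mathcal N(P)}\frac{2\mu(P')}{\mu(\mathcal N(P))}=4 . \tag{8}
$$

Equations (7) and (8) and the Cauchy–Schwarz inequality give $\sum_j\lambda_j\sqrt{D_j}\le2^{b+1}$. By Lemma 2 there are weights $w^{(b)}$ under which every route in $\mathcal R_b$ costs less than $2^{b+1}$.

Now let the walker at $j$ use $w^{(b)}$, where $b$ is the level of $(j,r)$. A step along the route moves the center of the ball by one link and reduces its radius by two. The successive balls are thus nested, and the level never increases.

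Consider the first node at which the level is $b$. The rest of the route from this node belongs to $\mathcal R_b$, and the steps taken at level $b$ form an initial part of it. Excluding the entrance link at that node can only lower their cost. These steps therefore cost less than $2^{b+1}$ in total.

If $b_0$ is the level of $(s,l)$, then $4^{b_0-1}<W(s,l)$ and

$$
S(s\to t)<\sum_{b\le b_0}2^{b+1}=2^{b_0+2}<8\sqrt{W(s,l)} .
$$

Concavity gives $W(s,l)\le V\log_2^2(15\bar k)$, as in Theorem 1. ∎

In a network of bounded degree whose balls grow as $l^\delta$, the cost is $O(l^{\delta/2})$, whatever the size of the network. Below dimension two the cost per step thus vanishes at long distances. The guarantee also need not displace strategies that work well in practice. A walker that tosses a coin between two strategies, and remembers the outcome, pays at most one bit more than the better of them.

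One may ask whether a more inventive walker could beat the square root. We therefore go beyond Eq. (1) and let the walker carry one of $M$ memory states. At each step it draws its exit and its next state from an arbitrary distribution. This distribution may be tailored to the network, and may depend on the node, the entrance link, the current state, $l$ and $r$. The initial state may depend on both $s$ and $t$. As before, $2^{-S(s\to t)}$ is the probability of following a shortest path to $t$. The case $M=1$ includes all strategies of Ref. [2] and those of Theorems 1 and 2.

**Theorem 3.** *For every $M\ge1$ and $N\ge576M^4$ there is a network with $N$ nodes and $\langle k\rangle<3$ on which every strategy with $M$ states has*

$$
\langle S\rangle\ge2^{-16}\,\frac{\sqrt N}{M^2}. \tag{9}
$$

*For $M=1$ the network is planar and has maximal degree three.*

*Proof.* We build a network in which traffic to $K=2M$ destinations repeatedly merges and separates. Let $m\ge1$ be an integer, and put

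$$
L=mK^2,\qquad X=m(K-1),\qquad Z=4KL .
$$

Assume for now only that $N\ge36L^2$.

For integers $0\le a<X$ and $0\le v<K$, the *line* $(a,v)$ of slope $v$ visits the points $(a+vy,y)$ with $y=0,\dots,m$. Each visited point becomes a *junction*, which consists of an in-node and an out-node joined by a link. Along each line, the out-node of one junction is joined to the in-node of the next by a chain of $K^2+v^2-1$ links. On the junction $(x,y)$ define

$$
\phi_v(\text{in})=2vx+(K^2-v^2)y,\qquad \phi_v(\text{out})=\phi_v(\text{in})+1 . \tag{10}
$$

Since $0\le x\le2X-1$, all these values lie between $0$ and $5L$.

For each slope $v$ add a *collector*, which is a path $\kappa_{v,0},\dots,\kappa_{v,X-1}$. Join the last out-node $o$ of the line $(a,v)$ to $\kappa_{v,a}$ by a chain of $9L-\phi_v(o)-a$ links. This chain has at least $3L$ links. From each in-node with $y=0$ hang a *source tail*, a path of $Z$ nodes. Divide the remaining nodes as evenly as possible among $K$ *target tails*, one hanging from each $\kappa_{v,0}$.

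We next show that the lines are the only shortest paths between the tails. Going up a chain of slope $v'$ between two junctions increases $\phi_v$ by

$$
(K^2+v'^2-1)-(v'-v)^2 . \tag{11}
$$

This is nonnegative and at most the length of the chain, with equality to the length only for $v'=v$. A detour from one junction to another through a collector has length at least $6L$, which exceeds any change of $\phi_v$. So a path between junction nodes is at least as long as its gain in $\phi_v$. Equality requires that it only ascend junction links and chains of slope $v$.

A path to $\kappa_{v,0}$ whose last junction node is $o$ needs exactly $9L-\phi_v(o)$ further links. Hence the line $(a,v)$, continued through its collector, is the unique shortest path from source tail $a$ to target tail $v$. A junction node on this line lies at distance $9L-\phi_v$ from $\kappa_{v,0}$.

We can now count nodes. There are $XK\le L-1$ lines, each with at most $9L+1$ nodes up to $\kappa_{v,0}$. The source tails contain $XZ$ nodes, where $2L^2\le XZ\le4L^2$. At least $N-13L^2\ge N/2$ nodes remain, so each target tail has at least $\lfloor N/2K\rfloor$ nodes. Cutting each of the $XK(m+1)\le L^2/2$ chains once leaves a forest, so $\langle k\rangle<3$.

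No degree exceeds $K+1$. For $K=2$, draw each junction at its point $(x,y)$ and the chains between junctions as straight segments. These segments do not cross. The lines of slope 0 end at $x<m$ and those of slope 1 at $x\ge m$, so the two collectors fit side by side above the top layer. The network is therefore planar.

Call a junction *full* if $y<m$ and $(K-1)y\le x<X$. A line of every slope passes through it. The number of full junctions is

$$
\sum_{y=0}^{m-1}(K-1)(m-y)\ge Xm/2 .
$$

Fix a full junction and integers $l$ and $\tau$ with

$$
Z+9L<l\le N/2K,\qquad 2L<\tau\le Z . \tag{12}
$$

On each of the $K$ lines through this junction, its out-node lies between $1$ and $2L$ steps after the first in-node. It also lies between $4L$ and $9L$ steps before $\kappa_{v,0}$. For each $v$ there is therefore exactly one pair, with its source in a source tail and its target in target tail $v$, that is at distance $l$ and whose path reaches this out-node after $\tau$ steps.

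These $K$ walkers stand at the same node, came by the same link, and have the same $l$ and $r=l-\tau$. Yet they need $K$ different exits. Let $Q_v$ be the largest probability, over the $M$ states, of taking the exit of slope $v$ in this situation. Then $\sum_vQ_v\le M$, and by the inequality of arithmetic and geometric means

$$
-\sum_v\log_2Q_v\ge K\log_2(K/M)=K . \tag{13}
$$

Because the shortest path is unique, $2^{-S}$ is the product of the conditional probabilities of its steps. Whatever the distribution of the state, the factor at this out-node is at most $Q_v$. We may thus add Eq. (13) over all full junctions and over the at least $Z/2$ values of $\tau$. For each $l$ allowed by Eq. (12), this gives

$$
\sum S(s\to t)\ \ge\ \frac{Xm}{2}\cdot\frac Z2\cdot K=\frac m4\,XZK , \tag{14}
$$

where the sum runs over the pairs at distance $l$ from a source tail to a target tail.

Since $Z+9L+1\le9KL\le N/4K$, at least $N/4K$ values of $l$ are allowed. Hence

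$$
\langle S\rangle\ge\frac{mXZ}{16N}\ge\frac{L^3}{8K^2N}.
$$

Finally choose $m=\lfloor\sqrt N/(6K^2)\rfloor$, which is at least one. Then $\sqrt N/12\le L\le\sqrt N/6$, and $\langle S\rangle\ge\sqrt N/(55296M^2)$. ∎

The same networks determine the worst case at each distance. At most $XZK$ pairs contribute to Eq. (14), so one of them costs at least $m/4$ bits. For $M=1$, $N\ge576$ and $69\le l\le N/4$, the conditions of the construction are met by

$$
m=\big\lfloor\min\{(l-1)/68,\ \sqrt N/24\}\big\rfloor .
$$

Conversely, if no degree exceeds three, equal weights cost at most $l+1$ bits and the weights of Theorem 1 cost at most $8\sqrt N$. For a memoryless walker in networks of maximal degree three, the best possible guarantee at distance $l$ in this range is therefore

$$
S_{\rm worst}(l)=\Theta\big(\min\{l,\sqrt N\}\big). \tag{15}
$$

This defines a worst-case horizon at $l\sim\sqrt N$. Inside it, no strategy can promise more than a constant factor over unweighted search. Beyond it, the guaranteed cost stops growing. Since $V\le N$, these examples also show that the factor $\sqrt V$ in Eq. (6) cannot be reduced in order.

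Theorem 3 further shows that a polynomial gain over $\sqrt N$ requires $\Omega(\log N)$ bits of memory. That order suffices. A walker that remembers its source can descend a shortest-path tree rooted there, weighting each branch by its number of nodes. The probabilities telescope to at least $1/N$, so that $S\le\log_2N$.

In the present work we have turned the numerical comparison of search strategies into a sharp worst-case law. On sparse networks the optimal worst-case search information is $\Theta(\sqrt N)$, whereas the earlier traffic-weighted strategies can cost of order $N$. Consistent tie-breaking attains the optimum, and adjusting the weights to the remaining distance replaces $N$ by the number of nodes inside the horizon.

For dense networks a factor of at most order $\log N$ remains between our upper and lower bounds, and we do not claim that the power of $M$ in Eq. (9) is optimal. Our bounds also concern the worst case. They do not explain the horizon of a few steps measured in particular small-world networks [2], whose distances lie well inside the horizon of Eq. (15).

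---

[1] K. Sneppen, A. Trusina and M. Rosvall, Europhys. Lett. **69**, 853 (2005).

[2] A. Trusina, M. Rosvall and K. Sneppen, Phys. Rev. Lett. **94**, 238701 (2005); cond-mat/0412064.

[3] M. Rosvall, A. Grönlund, P. Minnhagen and K. Sneppen, Phys. Rev. E **72**, 046117 (2005).

[4] M. Rosvall, P. Minnhagen and K. Sneppen, Phys. Rev. E **71**, 066111 (2005).

[5] J. I. Perotti and O. V. Billoni, arXiv:1202.5568 (2012).

[6] X. Yan, O. Sporns and A. Avena-Koenigsberger, arXiv:2001.02274 (2020).

[7] A. Hari, U. Niesen and G. Wilfong, arXiv:1507.07217 (2015).

[8] A. Kőrösi, A. Gulyás, Z. Heszberger, J. Bíró and G. Rétvári, IEEE/ACM Trans. Netw. **28**, 1353 (2020).

[9] D. Ficzere, A. Frankó, G. Hollósi and J. Bíró, arXiv:2612.22978.

[10] D. Coppersmith and M. Elkin, SIAM J. Discrete Math. **20**, 463 (2006).

[11] P. Lin, arXiv:2612.47691.

[12] L. C. Freeman, Sociometry **40**, 35 (1977).
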